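\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conv}{{\rm conv}}

\title{On the infinitesimal rigidity of decomposable polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the rigidity conjecture of Izmestiev and Schlenker for polyhedra whose vertices lie on distinct generatrices of a convex cone or cylinder, in particular for those with vertices in two parallel planes. We also extend Schlenker's rigidity criterion. The general conjecture is not settled here.
\end{abstract}

\noindent
{\bf Classification AMS 2020}: 52C25, 52B10, 13H10.

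\section{Introduction} \label{introduction}

Let $P\subset\R^3$ be a polyhedron homeomorphic to a closed ball, with vertices $p_i$. It is {\it weakly convex} if each $p_i$ is a vertex of the convex hull $\conv(P)$. It is {\it decomposable} if it has a triangulation $T$ without new vertices. Fix such a $T$. A {\it flex} of $P$ is a family of vectors $q_i\in\R^3$ such that
$$\langle p_i-p_j,q_i-q_j\rangle=0$$
for all edges $ij$ of $T$ contained in $\partial P$. The flex is {\it trivial} if it comes from an infinitesimal isometry of $\R^3$, and $P$ is {\it infinitesimally rigid} if it has no other flex.

When the lengths $\ell_e$ of the interior edges of $T$ vary and the boundary lengths stay fixed, the sum $\omega_e$ of the dihedral angles around an interior edge $e$ varies too. Put
$$M_T:=\Big({\partial\omega_e\over\partial \ell_f}\Big)_{e,f\ {\rm interior}}.$$
Up to sign, this is the Hessian of the discrete Hilbert-Einstein functional. It is invertible exactly when $P$ is infinitesimally rigid, see Connelly-Schlenker \cite[\S 5]{ConnellySchlenker}.

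By a classical theorem of Dehn \cite{Dehn}, convex polyhedra are infinitesimally rigid. Weak convexity alone is not enough: Sch\"onhardt's twisted octahedron has a non-trivial flex, see e.g. Izmestiev \cite{Izmestiev}. That octahedron is not decomposable, and Izmestiev and Schlenker \cite{IzmestievSchlenker} conjectured that {\it every weakly convex decomposable polyhedron is infinitesimally rigid}. They proved this under an additional hypothesis of codecomposability, which requires a triangulation of the complement of $P$ in a convex polyhedron, again without new vertices.

We fall short of deciding the conjecture in general. We prove it for the following class, with no hypothesis on the complement of $P$.

\begin{theorem} \label{th_cone}
Let $P$ be weakly convex and decomposable. Let $o$ be a point outside $\conv(P)$, possibly at infinity, and let $\Gamma$ be the convex polygon obtained by projecting $\conv(P)$ from $o$. Suppose that the vertices of $P$ project to distinct points of $\partial\Gamma$. Then $P$ is infinitesimally rigid and $M_T$ is positive-definite.
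\end{theorem}

This covers vertices lying on distinct generatrices of an arbitrary convex cone or cylinder. If the vertices lie in two parallel planes, we can project along a generic direction parallel to these planes, and we get the following statement.

\begin{corollary} \label{cor_planes}
A weakly convex decomposable polyhedron whose vertices lie in two parallel planes is infinitesimally rigid.
\end{corollary}

Sch\"onhardt's octahedron shows that decomposability is needed in both results.

Our second theorem does not require weak convexity. Call {\it truncation} of $T$ a family of affine functions $\varphi_i$ on $\R^3$, one for each vertex, such that the numbers $a_{ij}:=\varphi_i(p_j)$ satisfy
\begin{equation} \label{eq_adm}
a_{ii}\leq 0,\qquad a_{ij}>0,\qquad a_{ij}a_{ji}>a_{ii}a_{jj}
\end{equation}
whenever $ij$ is an edge of $T$. So the plane $\{\varphi_i=0\}$ touches or cuts off the vertex $p_i$, and a piece of each edge survives. For a tetrahedron $\tau$ of $T$, put
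$$\delta_\tau:=\det (a_{ij})_{i,j\in\tau}.$$

\begin{theorem} \label{th_trunc}
Let $P$ be decomposable and let $(\varphi_i)$ be a truncation of $T$.
\begin{enumerate}
\item[{\rm (1)}] If $\delta_\tau<0$ for every $\tau$, then $M_T$ is positive-definite and $P$ is infinitesimally rigid.
\item[{\rm (2)}] Suppose that $\varphi_i(p_i)=0$ for all $i$, and let $N$ be the number of tetrahedra with $\delta_\tau\geq0$. Then $M_T$ has at most $N$ non-positive eigenvalues, counted with multiplicity. The space of flexes modulo the trivial ones has dimension at most $N$.
\end{enumerate}
\end{theorem}

Part (2) applies to every weakly convex decomposable polyhedron, with any choice of strictly supporting planes at the vertices. Part (1) has the following consequence, which can be checked edge by edge.

\begin{corollary} \label{cor_quarter}
Let $P$ be decomposable. Suppose that each vertex $p_i$ is cut off by a plane which meets every edge $ij$ of $T$ at a point $p_i+t_{ij}(p_j-p_i)$, $0<t_{ij}<1$, and that
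$$1<{(1-t_{ij})(1-t_{ji})\over t_{ij}t_{ji}}\leq 9$$
for all edges. Then $P$ is infinitesimally rigid. This holds in particular when $1/4\leq t_{ij}<1/2$ for all $i,j$.
\end{corollary}

The closest earlier result is due to Schlenker \cite{Schlenker1}. Using the volume of hyperideal hyperbolic tetrahedra, he obtained the rigidity of a decomposable $P$ when all the vertices lie outside an ellipsoid whose interior meets all the edges of $T$. This is the case of Theorem \ref{th_trunc}(1) where the planes are the polar planes of the vertices, since $\delta_\tau$ is then a Gram determinant of a Lorentzian form. The idea of adding up definite forms attached to the tetrahedra is his. We show that such forms exist without any quadric.

The conjecture is also known for suspensions containing their axis \cite{ConnellySchlenker} and for polyhedra which are star-shaped with respect to a vertex \cite{Schlenker2}. Some non-codecomposable examples were tested by Kevo \cite{Kevo}.

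\section{Quadratic forms on a tetrahedron} \label{section_local}

This section is linear algebra. We attach a quadratic form in six variables to a $4\times4$ matrix and we determine its signature.

Let $a=(a_{ij})_{1\leq i,j\leq4}$ be a real matrix with determinant $\delta=\delta(a)$. Consider the linear forms $\varphi_i:=\sum_j a_{ij}x_j$ in the variables $x_1,\ldots,x_4$.

\begin{definition} \rm
The matrix $a$ is {\it regular} if none of its principal minors of order 2 or 3 vanishes. It is {\it admissible} if (\ref{eq_adm}) holds for all $i\not=j$.
\end{definition}

An admissible matrix is regular. Indeed, its principal minors of order 2 are negative, and those of order 3 are positive because they have the form
$$a_{11}(a_{22}a_{33}-a_{23}a_{32})-a_{22}a_{13}a_{31}-a_{33}a_{12}a_{21}+a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}.$$

Let $U$ be the space spanned by the six monomials $x_ix_j$ with $i<j$. Let $W$ be the space spanned by the monomials of degree 4 other than $x_1^4,\ldots,x_4^4$.

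\begin{lemma} \label{lemma_L}
If $a$ is regular, there is a unique linear form $L_a$ on $W$ such that $L_a(x_1x_2x_3x_4)=1$ and
\begin{equation} \label{eq_L}
L_a(m\varphi_i)=0
\end{equation}
whenever $m$ is a cubic monomial which is not a cube and $x_i$ divides $m$. It depends continuously on $a$. If no principal minor of $a$ of order $1,2,3$ or $4$ vanishes, then the symmetric bilinear form
$$Q_a(u,v):=L_a(uv)$$
is non-degenerate on $U$.
\end{lemma}

\proof
Take $m=x_ix_jx_k$ with distinct indices. The three equations (\ref{eq_L}) express $L_a(mx_i)$, $L_a(mx_j)$, $L_a(mx_k)$ in terms of $L_a(x_1x_2x_3x_4)$, because the corresponding minor of order 3 is not zero. Next take $m=x_i^2x_j$. The two equations (\ref{eq_L}) then determine $L_a(x_i^3x_j)$ and $L_a(x_i^2x_j^2)$. This gives uniqueness. It also shows that the values of $L_a$ must be given by rational functions of $a$ without poles at regular matrices. By continuity, it suffices to prove existence when no principal minor of $a$ vanishes.

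In this case, the quadrics $x_i\varphi_i$ have no common zero in $\C^4\setminus\{0\}$, since the support of such a zero would index a singular principal submatrix. Hence
$$A:=\R[x_1,\ldots,x_4]/(x_1\varphi_1,\ldots,x_4\varphi_4)$$
is an Artinian complete intersection. Its Hilbert series is $(1+t)^4$ and the product $A_2\times A_2\to A_4\simeq\R$ is a perfect pairing, see e.g. \cite{BrunsHerzog}.

A non-zero linear form on $A_4$ satisfies (\ref{eq_L}). If it vanished on $x_1x_2x_3x_4$, it would vanish on $W$ by the first paragraph. It would then also vanish on $x_i^4$, since $x_i^3\varphi_i=0$ in $A$ and $a_{ii}\not=0$. This is impossible, so we can normalize it and obtain $L_a$. Finally, $U\to A_2$ is an isomorphism because $a_{ii}\not=0$. Thus $Q_a$ is non-degenerate.
\endproof

We use the notation $Q_a$ for every regular $a$ and write $Q_a(u):=Q_a(u,u)$. When $\delta=0$, this form is explicit.

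\begin{lemma} \label{lemma_zero}
Let $a$ be regular and let $\lambda\in\R^4\setminus\{0\}$ satisfy $a\lambda=0$. Then no $\lambda_i$ vanishes and
$$Q_a(u)={u(\lambda)^2\over\lambda_1\lambda_2\lambda_3\lambda_4}\cdot$$
\end{lemma}

\proof
If some $\lambda_i$ were zero, a principal minor of order 3 would vanish. The linear form $f\mapsto f(\lambda)/(\lambda_1\lambda_2\lambda_3\lambda_4)$ has the properties which characterize $L_a$.
\endproof

Here is the main result of this section.

\begin{proposition} \label{prop_pos}
If $a$ is admissible, $a_{ii}<0$ for all $i$ and $\delta<0$, then $Q_a$ is positive-definite.
\end{proposition}

Multiplying the rows of $a$ by positive numbers changes neither $Q_a$ nor the sign of $\delta$. So we may suppose that $a_{ii}=-1$. Admissibility then means that $a_{ij}>0$ and $s_{ij}:=\sqrt{a_{ij}a_{ji}}>1$ for $i\not=j$. Sorting the permutations by cycle type, we get
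\begin{equation} \label{eq_det}
\delta=1-\sum s_{ij}^2+\sum s_{ij}^2s_{kl}^2-\sum a_{ij}a_{jk}a_{ki}-\sum a_{ij}a_{jk}a_{kl}a_{li}.
\end{equation}
The four sums run over the transpositions, the double transpositions, the 3-cycles and the 4-cycles.

We will deform $Q_a$ to a model through non-degenerate forms. This is a usual way to establish Hodge-Riemann relations, see Timorin \cite{Timorin} and Dinh-Nguy\^en \cite{DinhNguyen}.

\bigskip\noindent
{\bf Proof of Proposition \ref{prop_pos}.}
Let $b$ be the matrix with $-1$ on the diagonal and $2$ elsewhere. We have $\delta(b)=-135$. The equations (\ref{eq_L}) give
$$L_b(x_i^2x_jx_k)=-2/3\qquad\mbox{and}\qquad L_b(x_i^2x_j^2)=8/3.$$
Index the basis of $U$ by the edges of a tetrahedron. The matrix of $Q_b$ has entry $8/3$ on the diagonal, $-2/3$ for adjacent edges and $1$ for opposite edges. Its eigenvalues are $1$, $5$ and $5/3$, with multiplicities $1$, $2$ and $3$. So $Q_b$ is positive-definite. By Lemma \ref{lemma_L}, it remains to join $a$ to $b$ through admissible matrices with diagonal $-1$ and negative determinant.

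For an admissible matrix $c$ with diagonal $-1$ and for $r>0$, let $c^{(r)}$ be obtained by replacing $(c_{12},c_{21})$ with $(rc_{12},c_{21}/r)$. It is still admissible, and (\ref{eq_det}) gives
$$\delta(c^{(r)})=\gamma-\alpha r-\beta/r,$$
where $\alpha>0$, $\beta>0$ and $\gamma$ depend continuously on $c$.

This function of $r$ is concave. Therefore $\delta(a^{(r)})\leq\delta(a)<0$ for all $r\geq1$ or for all $r\leq1$. Consider the first case, the second one being symmetric. Let $a(t)$, $0\leq t\leq1$, be the admissible matrix with diagonal $-1$ and other entries $a_{ij}^{1-t}2^t$. By compactness, there is an $R>1$ such that $\delta(a(t)^{(R)})<0$ for all $t$. So we can go from $a$ to $a^{(R)}$ and then to $b^{(R)}$. For $c=b$ we have $\alpha=\beta$, hence $\delta(b^{(r)})\leq\delta(b)<0$ for every $r$. So we can go from $b^{(R)}$ to $b$.
\hfill $\square$

\bigskip

For symmetric matrices, the next lemma corresponds to a fact on hyperideal tetrahedra used by Feng, Ge and Hua \cite{FengGeHua}.

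\begin{lemma} \label{lemma_nine}
If $a$ is admissible, $a_{ii}=-1$ and $a_{ij}a_{ji}\leq9$ for all $i\not=j$, then $\delta<0$.
\end{lemma}

\proof
Let $s$ be the symmetric matrix with diagonal $-1$ and other entries $s_{ij}\in\,]1,3]$. In (\ref{eq_det}), group each cycle of length 3 or 4 with its inverse. The inequality of arithmetic and geometric means gives $\delta(a)\leq\delta(s)$.

Let $x\in\R^4\setminus\{0\}$ satisfy $\sum x_i=0$. Some product $x_ix_j$ is negative, so
$$\sum_{i,j}s_{ij}x_ix_j=-2\|x\|^2+2\sum_{i<j}(s_{ij}-1)x_ix_j<-2\|x\|^2+4\sum_{i<j,\ x_ix_j>0}x_ix_j.$$
The last expression is non-positive. This follows from $2x_ix_j\leq x_i^2+x_j^2$ if at most two coordinates have the same sign. If $x_1,x_2,x_3$ have the same sign, it follows from $2(x_1x_2+x_1x_3+x_2x_3)\leq x_4^2$.

Thus $s$ is negative-definite on a hyperplane. It is positive on $(1,1,1,1)$. So it has three negative eigenvalues and a positive one, and $\delta(s)<0$.
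\endproof

We finish with the matrices which arise from supporting planes.

\begin{proposition} \label{prop_ideal}
Let $a$ be admissible with zero diagonal and $\delta\not=0$. Then the kernel of $Q_a$ is the space $K_a$ with basis $x_1\varphi_1,\ldots,x_4\varphi_4$. On the plane $U/K_a$, the form $Q_a$ is positive-definite if $\delta<0$ and has signature $(1,1)$ if $\delta>0$.
\end{proposition}

\proof
The quadrics $x_i\varphi_i$ belong to $U$ since $a_{ii}=0$, and they are in the kernel by (\ref{eq_L}). The coefficient of $x_ix_j$ in $\sum r_ix_i\varphi_i$ is $r_ia_{ij}+r_ja_{ji}$. For distinct $i,j,k$, the map
\begin{equation} \label{eq_triangle}
(r_i,r_j,r_k)\mapsto (r_ia_{ij}+r_ja_{ji},\ r_ja_{jk}+r_ka_{kj},\ r_ka_{ki}+r_ia_{ik})
\end{equation}
is invertible, its determinant being $a_{ij}a_{jk}a_{ki}+a_{ji}a_{kj}a_{ik}>0$. So the four quadrics are independent.

Let $C_{ij}$ be the cofactor of $a_{ij}$. We have seen that $C_{ii}>0$. For $\{j,k,l\}=\{2,3,4\}$, the equations (\ref{eq_L}) for $m=x_1x_jx_k$ give $L_a(x_1^2x_jx_k)=C_{l1}/C_{ll}$. Put
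$$y_j:=a_{1j}x_1x_j\qquad\mbox{and}\qquad g_{jk}:=Q_a(y_j,y_k)=a_{1j}a_{1k}{C_{l1}\over C_{ll}}\cdot$$
Since $y_2+y_3+y_4=x_1\varphi_1$ is in the kernel, the Gram determinant of $y_2,y_3$ is
$$G=g_{23}g_{24}+g_{23}g_{34}+g_{24}g_{34}={a_{12}a_{13}a_{14}\over C_{22}C_{33}C_{44}}\,E,$$
where
$$E:=a_{12}C_{22}C_{31}C_{41}+a_{13}C_{33}C_{21}C_{41}+a_{14}C_{44}C_{21}C_{31}.$$
Jacobi's formula for the minors of the cofactor matrix yields
$$C_{22}C_{41}=C_{21}C_{42}+\delta a_{13}a_{34}\qquad\mbox{and}\qquad C_{33}C_{41}=C_{31}C_{43}+\delta a_{12}a_{24}.$$
Therefore
$$E=C_{21}C_{31}(a_{12}C_{42}+a_{13}C_{43}+a_{14}C_{44})+\delta a_{12}a_{13}(a_{24}C_{21}+a_{34}C_{31}).$$
Using $\sum_ja_{1j}C_{4j}=0$ and $\sum_ia_{i4}C_{i1}=0$, we obtain $E=-\delta a_{12}a_{13}a_{14}C_{11}$.

So $G$ has the sign of $-\delta$. It follows that $Q_a$ is non-degenerate on $U/K_a$, indefinite if $\delta>0$ and definite if $\delta<0$. In the last case it is positive, as we see by applying Proposition \ref{prop_pos} to $a-tI$ and letting $t$ decrease to $0$.
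\endproof

\section{Rigidity theorems} \label{section_global}

We now write $M_T$ as a sum of the forms of Section \ref{section_local} and deduce the two theorems.

Let $(\varphi_i)$ be affine functions, one for each vertex, such that $a^\tau:=(\varphi_i(p_j))_{i,j\in\tau}$ is regular for every tetrahedron $\tau$. No sign condition is imposed for the moment. Denote by $L_\tau$ and $Q_\tau$ the forms associated with $a^\tau$, in the variables $x_i$, $i\in\tau$. Inside $L_\tau$, an affine function $\psi$ on $\R^3$ stands for the linear form $\sum_{j\in\tau}\psi(p_j)x_j$. Let $D_\tau$ be six times the volume of $\tau$. To a variation $\dot\ell$ of the edge lengths we associate
$$\varepsilon_{ij}:=\ell_{ij}\dot\ell_{ij}\qquad\mbox{and}\qquad u_\tau:=\sum_{ij\subset\tau}\varepsilon_{ij}x_ix_j.$$

\begin{proposition} \label{prop_sum}
If $\dot\ell$ vanishes on the boundary edges, then
$$\langle M_T\dot\ell,\dot\ell\rangle=\sum_\tau {Q_\tau(u_\tau)\over D_\tau}\cdot$$
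\end{proposition}

The proof rests on the following cancellation.

\begin{lemma} \label{lemma_cancel}
Let $ij$ be an interior edge, $s$ a vertex and $\psi$ an affine function. Then
$$\sum_{\tau\ni i,j,s}D_\tau^{-1}L_\tau(x_ix_jx_s\psi)=0.$$
\end{lemma}

\proof
We may suppose that $F:=\{i,j,s\}$ is an edge or a triangle of $T$, since otherwise the sum is empty. By (\ref{eq_L}), each term vanishes when $\psi=\varphi_r$ with $r\in F$. By regularity, we can subtract from $\psi$ a combination of these functions and suppose that $\psi$ vanishes on $F$.

If $F$ is a triangle, it lies in two tetrahedra $\tau,\tau'$ with fourth vertices $p,p'$. The sum is then $\psi(p)/D_\tau+\psi(p')/D_{\tau'}$. The points $p,p'$ lie on opposite sides of the plane of $F$, at distances proportional to $D_\tau,D_{\tau'}$. So the sum is zero.

Now let $F$ be an edge, say $s=i$. Let $k$ run through the link of $ij$, which is a cycle. Write $l\sim k$ for the two neighbours of $k$ in this cycle and $D_{kl}:=D_{\{i,j,k,l\}}$. Put
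$$\beta_k:=\sum_{\tau\ni i,j,k}D_\tau^{-1}L_\tau(x_i^2x_jx_k),\qquad\gamma_k:=\sum_{\tau\ni i,j,k}D_\tau^{-1}L_\tau(x_ix_jx_k^2).$$
We have to show that $\sum_k\psi(p_k)\beta_k=0$. Choose an affine function $\chi$ with $\chi(p_i)=1$ and $\chi(p_j)=0$. The case of a triangle, applied to $\chi$ and to $\psi$, gives
$$\beta_k+\chi(p_k)\gamma_k+\sum_{l\sim k}{\chi(p_l)\over D_{kl}}=0\qquad\mbox{and}\qquad\psi(p_k)\gamma_k+\sum_{l\sim k}{\psi(p_l)\over D_{kl}}=0.$$
Eliminating $\gamma_k$, we find
$$\sum_k\psi(p_k)\beta_k=\sum_k\sum_{l\sim k}{\chi(p_k)\psi(p_l)-\psi(p_k)\chi(p_l)\over D_{kl}}.$$
This vanishes by antisymmetry.
\endproof

Given arbitrary velocities $q_s$ of the vertices, define the affine functions $\psi_s(p):=\langle p_s-p,q_s\rangle$. We have $\psi_s(p_s)=0$, and the induced variation of the lengths satisfies
\begin{equation} \label{eq_motion}
\varepsilon_{rs}=\psi_r(p_s)+\psi_s(p_r),\qquad\mbox{hence}\qquad u_\tau=\sum_{s\in\tau}x_s\psi_s.
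\end{equation}

\bigskip\noindent
{\bf Proof of Proposition \ref{prop_sum}.}
Fix an interior edge $e=ij$ and let $n$ be the number of tetrahedra around it. These tetrahedra have $n+2$ vertices and $3n+1$ edges. We claim that, for every variation of these $3n+1$ lengths,
\begin{equation} \label{eq_angle}
\dot\omega_e=\ell_e\sum_{\tau\supset e}D_\tau^{-1}L_\tau(x_ix_ju_\tau).
\end{equation}

A motion of the $n+2$ vertices which preserves all these lengths to first order is trivial, since consecutive tetrahedra share a triangle. So the variations induced by motions form a hyperplane, of dimension $3(n+2)-6=3n$. Both sides of (\ref{eq_angle}) vanish on it: the left side because $\omega_e$ stays equal to $2\pi$, the right side by (\ref{eq_motion}) and Lemma \ref{lemma_cancel}.

It remains to compare the two sides on one variation where they do not vanish. Vary only the edge $kl$ opposite to $e$ in some $\tau\supset e$. Let $\theta$ be the dihedral angle of $\tau$ at $e$, and let $h_k,h_l$ be the distances from $p_k,p_l$ to the line of $e$. The law of cosines gives $\varepsilon_{kl}=h_kh_l\sin\theta\cdot\dot\theta$, and we have $D_\tau=\ell_eh_kh_l\sin\theta$. So both sides are equal to $\ell_e\varepsilon_{kl}/D_\tau$. This proves (\ref{eq_angle}).

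The proposition follows when we multiply (\ref{eq_angle}) by $\dot\ell_e$ and sum over the interior edges.
\hfill $\square$

\bigskip

Observe that a flex induces a variation $\dot\ell$ with $M_T\dot\ell=0$. Moreover, $\dot\ell=0$ only if the flex is trivial, because any two tetrahedra of $T$ are joined by a chain in which consecutive ones share a triangle.

\bigskip\noindent
{\bf Proof of Theorem \ref{th_trunc}.}
(1) Subtract a small positive constant from each $\varphi_i$. We still have a truncation with all $\delta_\tau<0$, and now $a_{ii}<0$. Propositions \ref{prop_pos} and \ref{prop_sum} show that $M_T$ is positive-definite. So every flex is trivial.

\medskip
(2) Perturb the $\varphi_i$ slightly, keeping $\varphi_i(p_i)=0$. For each $\tau$, the off-diagonal entries of $a^\tau$ vary independently. So we can arrange that no $\delta_\tau$ vanishes and that at most $N$ of them are positive.

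Let $K_\tau$ be the kernel given by Proposition \ref{prop_ideal}. For each $\tau$ with $\delta_\tau>0$, choose a line in $U/K_\tau$ on which $Q_\tau$ is positive, and require that the class of $u_\tau$ lie on this line. These conditions define a space $V$ of codimension at most $N$ in the space of variations of the interior lengths. It is enough to show that $M_T$ is positive-definite on $V$.

For $\dot\ell\in V$, all the terms in Proposition \ref{prop_sum} are non-negative. Suppose that they all vanish. Then $u_\tau=\sum_{i\in\tau} r_i^\tau x_i\varphi_i$ for some numbers $r_i^\tau$. Since the map (\ref{eq_triangle}) is invertible, $r_i^\tau$ is determined by the values of $\varepsilon$ on any triangle of $\tau$ containing $i$. The link of $i$ is a disc, so $r_i^\tau$ does not depend on $\tau$. The vertex $i$ belongs to a boundary triangle, where $\varepsilon$ vanishes. Hence $r_i^\tau=0$ and $\dot\ell=0$.
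\hfill $\square$

\bigskip\noindent
{\bf Proof of Corollary \ref{cor_quarter}.}
Let $\varphi_i$ be the equation of the given plane with $\varphi_i(p_i)=-1$. Then $a_{ij}=(1-t_{ij})/t_{ij}$. Apply Lemma \ref{lemma_nine} and Theorem \ref{th_trunc}(1).
\hfill $\square$

\bigskip

From now on, we work under the hypotheses of Theorem \ref{th_cone}. Identify $p\in\R^3$ with $(p,1)\in\R^4$, affine functions with linear forms on $\R^4$, and $o$ with a non-zero vector of $\R^4$. For each tetrahedron $\tau$, write $o=\sum_{i\in\tau}\lambda^\tau_ip_i$.

Call a triangle of $T$ {\it vertical} if its plane contains $o$. The vertices of a vertical triangle project to three distinct collinear points of $\partial\Gamma$, hence into one side of $\Gamma$. So the triangle lies in a supporting plane of $P$. In particular, it is contained in $\partial P$.

\begin{proposition} \label{prop_cone}
Let $\dot\ell$ vanish on the boundary edges. Then $\langle M_T\dot\ell,\dot\ell\rangle\geq0$. If equality holds, then $u_\tau(\lambda^\tau)=0$ for every $\tau$.
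\end{proposition}

\proof
Let $o'\in\R^4$ be a vector outside the planes of all triangles of $T$, with coordinates $\mu^\tau$ in the basis $(p_i)_{i\in\tau}$. The three vertices of a triangle are independent modulo $o'$. So, for generic linear forms $\varphi_i$ vanishing at $o'$, all the matrices $a^\tau$ are regular. They satisfy $a^\tau\mu^\tau=0$. Lemma \ref{lemma_zero} and Proposition \ref{prop_sum} give
\begin{equation} \label{eq_loc}
\langle M_T\dot\ell,\dot\ell\rangle=\sum_\tau{u_\tau(\mu^\tau)^2\over D_\tau\prod_{i\in\tau}\mu_i^\tau}\cdot
\end{equation}

Let $o'$ tend to $o$ and fix $\tau=\{1,2,3,4\}$. Since the vertices have distinct projections, at most one $\lambda^\tau_i$ is zero.

Suppose that $\lambda_4^\tau=0$. Then the triangle $123$ is vertical, so $\varepsilon$ vanishes on its edges and $x_4$ divides $u_\tau$. Hence $u_\tau(\lambda^\tau)=0$, and the term of $\tau$ in (\ref{eq_loc}) tends to $0$.

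Suppose that no $\lambda_i^\tau$ vanishes. These four numbers do not all have the same sign, because $o$ is outside $\conv(P)$. If exactly three had the same sign, one vertex would project into the interior of the triangle spanned by the projections of the others, hence into the interior of $\Gamma$. So two of them are positive and two are negative. The term of $\tau$ tends to a positive multiple of $u_\tau(\lambda^\tau)^2$. The proposition follows.
\endproof

We also need a topological property of the sphere $S:=\partial P$. Let $\Pi_1,\ldots,\Pi_m$ be the supporting planes of $P$ which project onto the successive sides of $\Gamma$, with indices modulo $m\geq3$. Put $Y_j:=P\cap\Pi_j$ and $Z:=Y_1\cup\ldots\cup Y_m$. These are subcomplexes of $S$. The complex $Z$ contains all the vertices, and its triangles are exactly the vertical ones. The set $Y_j\cap Y_{j+1}$ is a single vertex $w_j$, and non-consecutive $Y_j$ are disjoint.

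\begin{lemma} \label{lemma_top}
The set $S\setminus Z$ has at most two components. If there are two, then every $w_j$ belongs to the closure of both.
\end{lemma}

\proof
We first show that $S\setminus Y_j$ is connected. This set is $S\cap H$, where $H$ is the open half-space bounded by $\Pi_j$ which contains the interior of $P$. Each of its components is a surface without boundary, closed in $H$, and contains a vertex of $P$.

Suppose that two vertices $v,v'$ lie in different components. Join them by an arc in the interior of $P$. They are vertices of $\conv(P)$, so we can also join them by an arc in the connected set $H\setminus\conv(P)$. The resulting loop in $H$ crosses the component of $v$ exactly once. This is impossible since $H$ is simply connected.

By Alexander duality in $S$, the first Betti number $b_1(Y_j)$ vanishes. Glue the $Y_j$ along all the points $w_1,\ldots,w_m$ except one. The resulting complex still has $b_1=0$, and $Z$ is obtained from it by identifying two points. So $b_1(Z)\leq1$. By duality again, $S\setminus Z$ has $1+b_1(Z)\leq2$ components.

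If there are two, choose a simple closed edge path $\gamma$ which is non-zero in $H_1(Z,\R)$. Neither of the two discs of $S$ bounded by $\gamma$ is contained in $Z$. So each of them contains one component of $S\setminus Z$. For every $j$, the path $\gamma$ passes between $Y_j$ and $Y_{j+1}$ at $w_j$, since otherwise it would lift to one of the above complexes with $b_1=0$. The complexes $Y_j$ and $Y_{j+1}$ have no common edge. Therefore, on each side of $\gamma$, some triangle at $w_j$ is not in $Z$.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_cone}.}
Consider a flex and the associated linear forms $\psi_s$. The trivial flexes are exactly those with $\psi_s=\sigma(p_s,\cdot)$ for some skew-symmetric bilinear form $\sigma$ on $\R^4$. Indeed, if $q_s=Bp_s+c$ with $B$ a skew-symmetric matrix, then $\psi_s(p)=\langle p_s-p,c\rangle-\langle p,Bp_s\rangle$, and every skew-symmetric form arises in this way.

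The induced variation satisfies $M_T\dot\ell=0$. Proposition \ref{prop_cone} and (\ref{eq_motion}) give
$$\sum_{s\in\tau}\lambda_s^\tau\psi_s(o)=0\qquad\mbox{for every }\tau.$$
In other words, the linear form $\xi_\tau$ defined by $\xi_\tau(p_s):=\psi_s(o)$ for $s\in\tau$ vanishes at $o$. An interior triangle is not vertical, so its vertices and $o$ span $\R^4$. Hence $\xi_\tau=\xi_{\tau'}$ when $\tau$ and $\tau'$ share a triangle, and all the $\xi_\tau$ are equal to a single form $\xi$. Since $\xi(o)=0$, there is a skew-symmetric form $\sigma$ with $\sigma(\cdot,o)=\xi$. After subtracting the corresponding trivial flex, we have $\psi_s(o)=0$ for all $s$.

Let $F$ be a non-vertical triangle of $S$. Its vertices and $o$ form a basis of $\R^4$, and $\psi_r(p_s)+\psi_s(p_r)=0$ for $r,s\in F$. So there is a unique skew-symmetric form $\sigma_F$ such that
$$\sigma_F(\cdot,o)=0\qquad\mbox{and}\qquad\psi_s=\sigma_F(p_s,\cdot)\quad\mbox{for } s\in F.$$
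Suppose that two of these forms both give the correct $\psi_s$ at two distinct vertices. The kernel of their difference then contains these two vertices and $o$, which are independent. A skew-symmetric form of rank at most 1 is zero, so the two forms coincide.

Applying this to triangles with a common edge, we see that $\sigma_F$ is constant on each component of $S\setminus Z$. Applying it to $w_1,w_2$ and using Lemma \ref{lemma_top}, we see that $\sigma_F$ does not depend on $F$ at all.

Finally, every vertex belongs to a non-vertical triangle of $S$. Otherwise, all the triangles of $S$ around it would lie in a single $Y_j$, because distinct $Y_j$ share no edge. The vertex would be interior to a planar region of $S$, which contradicts weak convexity. So the flex is trivial and $P$ is infinitesimally rigid. Consequently, $M_T$ is invertible, and it is positive-definite by Proposition \ref{prop_cone}.
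\hfill $\square$

\begin{remark} \rm
Formula (\ref{eq_loc}) holds for every decomposable polyhedron. Its right-hand side is Brion's expression \cite{Brion} for the degree of the square of a piecewise quadratic function. See also Lee \cite{Lee} for the link between such functions and stresses.
\end{remark}

\begin{remark} \rm
Tetrahedra with $\delta_\tau>0$ do occur for supporting planes. For instance, the matrix with zero diagonal, $a_{12}=a_{21}=a_{34}=a_{43}=3$ and all other entries equal to 1 has determinant $45$. By Proposition \ref{prop_ideal}, the corresponding term in Proposition \ref{prop_sum} is indefinite. This is why, for a general weakly convex decomposable polyhedron, the method gives only the bound of Theorem \ref{th_trunc}(2).
\end{remark}

\end{document}
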